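\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\LL{\mathcal L}

\begin{document}

\title[Isomorphism types of Besicovitch functions]
{On the isomorphism types of Lebesgue measure preserving Besicovitch functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\lambda$ be the space of continuous self-maps of $[0,1]$ that preserve the Lebesgue measure $\lambda$. A Besicovitch function is a continuous function which at no point has a one-sided derivative, finite or infinite. Bobok, \v Cin\v c, Oprocha and Troubetzkoy proved that such a function in $C_\lambda$ is never invertible almost everywhere, and therefore has positive entropy.

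We determine these maps up to measure-theoretic isomorphism. A measure preserving transformation of a standard probability space is isomorphic to a Besicovitch function in $C_\lambda$ if and only if the conditional measure on almost every one of its fibers has infinitely many atoms. It follows that every entropy in $(0,\infty]$ occurs, and that every ergodic automorphism of positive entropy is the natural extension of a Besicovitch function.
\end{abstract}

\maketitle

\section{Introduction}

Let $I:=[0,1]$, let $C_\lambda$ be the set of continuous maps $I\to I$ preserving the Lebesgue measure $\lambda$, and let $B_\lambda\subset C_\lambda$ consist of the Besicovitch functions, that is, of the maps having no finite or infinite one-sided derivative at any point. Elements of $B_\lambda$ were constructed by Bobok \cite{Bo91,Bo04} and by Bobok and Troubetzkoy \cite{BTm}. Bobok, \v Cin\v c, Oprocha and Troubetzkoy showed in \cite{BCOTg} that a generic map in $C_\lambda$ has entropy $h_\lambda(f)=0$, and so is invertible $\lambda$-a.e. In \cite[Theorem 5.2, Corollary 5.3]{BCOT} they showed that maps in $B_\lambda$ behave differently: none is invertible $\lambda$-a.e., and all have positive entropy. Thus a pointwise property of the graph restricts the measurable dynamics. One would like to know all the restrictions that it imposes.

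Our main result, Theorem \ref{t:main}, gives the complete answer. Call a measure preserving transformation $T$ \emph{infinitely branching} if the conditional measure on $T^{-1}(y)$ has infinitely many atoms for almost every $y$. Then
\begin{quote}
\emph{$T$ is isomorphic to a map in $B_\lambda$ if and only if $T$ is infinitely branching.}
\end{quote}
Neither ergodicity nor any bound on the masses of the atoms is assumed. For example, the Gauss map is isomorphic to a Besicovitch function. The tent map is not, although it has positive entropy.

The necessity of the condition (Theorem \ref{t:nec}) strengthens the theorem of \cite{BCOT}. After the removal of any null set, a map in $B_\lambda$ is still infinite-to-one over almost every point; see also Corollary \ref{c:local}. The sufficiency takes most of the work, and shows that no further strengthening by an isomorphism invariant is possible. It implies that the entropies of maps in $B_\lambda$ fill $(0,\infty]$ (Corollary \ref{c:ent}); in the larger class $C_\lambda$ these values were realized in \cite{BT}. It also implies that for ergodic natural extensions positive entropy is the only restriction (Corollary \ref{c:nat}). Some remaining questions are collected in the last section.

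\section{Basic definitions and known results}

An \emph{endomorphism} $(X,\mu,T)$ is a measure preserving Borel map $T$ of a standard Borel probability space. Isomorphisms are understood modulo null sets. The \emph{fiber measures} of $T$ are the Borel family of probability measures $\mu_y$, unique for a.e.\ $y$, such that
\[
\mu=\int\mu_y\,d\mu(y)\qquad\text{and}\qquad \mu_y(T^{-1}(y))=1\ \text{ for a.e.\ }y.
\]
For $f\in C_\lambda$ they are denoted by $\lambda_y$.

\begin{definition}
An endomorphism is \emph{infinitely branching} if $\mu_y$ has infinitely many atoms for $\mu$-a.e.\ $y$.
\end{definition}

This property is invariant under isomorphism. At the other extreme, $T$ is invertible a.e.\ exactly when almost every $\mu_y$ is a point mass. This is the case whenever $h_\mu(T)=0$ \cite[Corollary 4.14.3]{Wa}.

We use freely that injective Borel images of Borel sets are Borel, and that a Borel set with countable sections is a countable union of Borel graphs \cite[Theorems 15.1 and 18.10]{Ke}. We also need two facts from real analysis. The first is contained in the Denjoy--Young--Saks theorem \cite[Ch.~IX, \S4]{Sa}; for the second see \cite[Ch.~VIII, \S2]{Na}.

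\begin{proposition}\label{p:real}\
\begin{enumerate}[(i)]
\item A function $f\colon I\to\mathbb R$ has a finite derivative at almost every point at which both of its lower Dini derivatives exceed $-\infty$.
\item If $\tau$ is strictly increasing on an interval, $N$ is a subset of that interval and $\lambda(\tau(N))=0$, then $\tau'=0$ a.e.\ on $N$.
\end{enumerate}
\end{proposition}

The following extension of Lyapunov's convexity theorem is due to Dvoretzky, Wald and Wolfowitz.

\begin{theorem}[\cite{DWW}]\label{t:dww}
Let $\theta_1,\dots,\theta_k$ be finite nonatomic measures on a measurable space $Y$. Let $p_v\ge0$ be finitely many measurable functions with $\sum_vp_v=1$. Then there is a measurable partition $\{Y_v\}$ of $Y$ such that $\theta_i(Y_v)=\int p_v\,d\theta_i$ for all $i$ and $v$.
\end{theorem}

The theorems of Austin and Ornstein below are used only in Corollary \ref{c:nat}.

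\begin{theorem}\label{t:ao}\
\begin{enumerate}[(i)]
\item \cite{Au} For each $\eps>0$, every ergodic automorphism is isomorphic to the product of a Bernoulli shift and an automorphism of entropy less than $\eps$.
\item \cite{Or1,Or2} Two-sided Bernoulli shifts of equal entropy, finite or infinite, are isomorphic.
\end{enumerate}
\end{theorem}

\section{Auxiliary results}

A point $x\in(0,1)$ of a level set $f^{-1}(y)$ is \emph{isolated from the left} if $f\ne y$ on some interval $(x-\delta,x)$. Isolation from the right is defined symmetrically.

\begin{lemma}\label{l:passage}
Let $f\in C_\lambda$. For a.e.\ $y$ the following holds. If $x\in f^{-1}(y)$ is isolated from one side, then either $x$ is an atom of $\lambda_y$, or $f$ has an infinite derivative at $x$ from that side.
\end{lemma}

\begin{proof}
Fix a rational $a\in[0,1)$ and put $M(t):=\max_{[a,t]}f$. For $y\in(f(a),M(1)]$ let
\[
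\tau(y):=\min\{t\ge a\colon f(t)=y\}.
\]
The function $\tau$ is strictly increasing. Let $N$ be the Borel set of those $y$ for which $\lambda_y(\{\tau(y)\})=0$. Since $f\circ\tau$ is the identity,
\[
\lambda(\tau(N))=\int_N\lambda_y(\{\tau(y)\})\,dy=0 .
\]
By Proposition \ref{p:real}(ii), $\tau'(y)=0$ for a.e.\ $y\in N$. Take such a $y$ and let $x=\tau(y)$. For $t<x$ close to $x$ we have $f(a)<M(t)<y$ and $\tau(M(t))\le t$. Moreover, $M(t)\to y$ as $t\uparrow x$. Hence
\[
\frac{f(x)-f(t)}{x-t}\ge\frac{y-M(t)}{\tau(y)-\tau(M(t))}\longrightarrow\infty\qquad\text{as }t\uparrow x .
\]
Every $x\in f^{-1}(y)$ with $f<y$ immediately to its left equals $\tau(y)$ for some rational $a$, so the lemma holds for such points. The other three cases follow by applying this to $1-f(t)$, $f(1-t)$ and $1-f(1-t)$.
\end{proof}

We now introduce the symbolic space used in the realization theorem. Put
\[
q_1:=3,\qquad q_{n+1}:=2q_1q_2\cdots q_n+1 .
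\]
A \emph{label} is an element $c=(c(r))_{r\ge1}$ of $\LL:=\prod_{r\ge1}\{1,\dots,q_r\}$. We write $\langle c\rangle_n$ for the set of labels having the same first $n$ digits as $c$. The digit $c(r)$ is \emph{extreme} if it equals $1$ or $q_r$. For $r\ge2$ the digits $2$ and $3$ are not extreme. Let $E\subset\LL$ be the countable dense set of those $e$ for which either $e(r)=1$ for all large $r$, or $e(r)=q_r$ for all large $r$.

Let $\sigma$ be the shift on $\Omega:=\{\omega=(\omega_i)_{i\ge0}\colon\omega_i\in\LL\}$. An \emph{$n$-cell}, or cell of level $n$, is a subset of $\Omega$ obtained by prescribing all digits $\omega_i(r)$ with $i+r\le n$. The only $0$-cell is $\Omega$, and $[\omega]_n$ denotes the $n$-cell containing $\omega$. An $(n-1)$-cell $B$ contains $q_1\cdots q_n$ cells of level $n$, called its \emph{children}. They are distinguished by their \emph{new digits} $\omega_i(r)$, $i+r=n$. For $c\in\LL$ the set
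\[
cB:=\{\omega\colon \omega_0\in\langle c\rangle_n,\ \sigma\omega\in B\}
\]
is an $n$-cell with $\sigma(cB)=B$, and every $n$-cell has this form.

In the rest of this section $(X,\mu,T)$ is infinitely branching.

\begin{lemma}\label{l:sections}
The periodic points of $T$ form a null set, and $\mu$ is nonatomic. Moreover, there is a Borel partition of $X$ into sets $F$ and $S_e$, $e\in E$, such that $T$ is injective on each $S_e$ and, for a.e.\ $y$,
\begin{equation}\label{e:w}
\mu_y(F)\ge\tfrac12,\qquad w_e(y):=\mu_y(S_e)>0\quad\text{for all }e\in E .
\end{equation}
Almost every orbit meets $F$.
\end{lemma}

\begin{proof}
Let $P=\{x\colon T^nx=x\}$. Then $P\subset T^{-1}P$, these two sets have equal measure, and $T$ is injective on $P$. So $\mu_y$ is a point mass for a.e.\ $y\in P$, which forces $\mu(P)=0$. An atom of $\mu$ would be periodic by Poincar\'e recurrence.

List the atoms of $\mu_y$ in $T^{-1}(y)$ by decreasing mass, breaking ties by a fixed Borel linear order on $X$. The position of an atom in its list is a Borel function. Enumerate $E$, and for its $i$-th element $e$ let $S_e$ be the set of atoms in position $2i$. Let $F$ be the rest of $X$. The even positions carry no more mass than the odd ones, which gives \eqref{e:w}.

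Finally, \eqref{e:w} gives $\mu(T^{-1}A\setminus F)\le\mu(A)/2$ for every Borel set $A$. So the points avoiding $F$ for $n$ steps have measure at most $2^{-n}$.
\end{proof}

A \emph{random labeling} is a Borel map $\kappa$ from $X$ to the probability measures on $\LL$. Choosing labels independently along orbits gives the measures
\[
P_\kappa^x:=\bigotimes_{i\ge0}\kappa(T^ix),\qquad \nu_\kappa:=\int P^x_\kappa\,d\mu(x)
\]
on $\Omega$. With $\bar\kappa(y):=\int\kappa(x)\,d\mu_y(x)$ we have, for every $(n-1)$-cell $B$,
\begin{equation}\label{e:step}
\nu_\kappa(cB)=\int\bar\kappa(y)(\langle c\rangle_n)\,P^y_\kappa(B)\,d\mu(y).
\end{equation}
The next lemma removes randomness without changing the measures of the cells of a given level.

\begin{lemma}\label{l:pure}
Let $\kappa$ be a random labeling, let $Y\subset X$ be Borel and let $n\ge1$. There is a random labeling $\kappa^*$, equal to $\kappa$ outside $Y$, such that
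\begin{enumerate}[(i)]
\item for each $x\in Y$, $\kappa^*(x)$ is the point mass at a label $c$ satisfying $\kappa(x)(\langle c\rangle_n)>0$;
\item $\nu_{\kappa^*}(A)=\nu_\kappa(A)$ for every $n$-cell $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one label $v$ from each of the finitely many sets $\langle c\rangle_n$, and put $p_v(x):=\kappa(x)(\langle v\rangle_n)$. On any null set we can achieve (i), without affecting (ii), by using the first $v$ with $p_v(x)>0$.

Suppose first that $Y\cap T^{-i}Y=\emptyset$ for $0<i<n$. An $n$-cell has the form $A=\{\omega\colon\omega_i\in C_i,\ 0\le i<n\}$, where each $C_i$ is a union of sets $\langle v\rangle_n$. Thus
\[
\nu_\kappa(A)=\int\prod_{i<n}\kappa(T^ix)(C_i)\,d\mu(x).
\]
The sets $T^{-i}Y$, $0\le i<n$, are disjoint. Outside their union the integrand does not depend on $\kappa|_Y$, and on $T^{-i}Y$ only its $i$-th factor does. Consider the measure on $T^{-i}Y$ whose density with respect to $\mu$ is the product of the other factors, and let $\theta_{A,i}$ be its image under $T^i$. Then
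\[
\nu_\kappa(A)=\mathrm{const}+\sum_{i<n}\int_Y\kappa(y)(C_i)\,d\theta_{A,i}(y),
\]
where neither the constant nor the measures $\theta_{A,i}$ depend on $\kappa|_Y$. These measures are nonatomic because $\theta_{A,i}\le\mu$.

Apply Theorem \ref{t:dww} to the functions $p_v$, using all the measures $\theta_{A,i}$ together with the restrictions of $\mu$ to the sets $Y\cap\{p_v=0\}$. Put $\kappa^*:=\delta_v$ on $Y_v$. Then (ii) holds. Also $\mu(Y_v\cap\{p_v=0\})=0$, so (i) holds after a change on a null set.

Now let $Y$ be arbitrary. As $O$ runs through a countable base of a Polish topology on $X$, the sets $O\setminus\bigcup_{0<i<n}T^{-i}O$ cover all nonperiodic points. Hence, up to a null set, $Y$ is a countable disjoint union of sets of the kind already treated. Treat them one after another. The value at each point is changed at most once, so (ii) passes to the limit by dominated convergence.
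\end{proof}

\section{Besicovitch functions in \texorpdfstring{$C_\lambda$}{C} are infinitely branching}

The size of the level sets of nowhere differentiable functions is a classical subject, see \cite{Mi,Ga}. We claim no novelty for the topological part of the next theorem; its point is the assertion about atoms.

\begin{theorem}\label{t:nec}
Let $f\in B_\lambda$. For a.e.\ $y$ the level set $f^{-1}(y)$ is a Cantor set, and each of its points that is isolated from one side is an atom of $\lambda_y$. In particular, the atoms of $\lambda_y$ are dense in $f^{-1}(y)$, and $f$ is infinitely branching.
\end{theorem}

\begin{proof}
Since $f$ has no infinite one-sided derivative, the assertion about points isolated from one side follows from Lemma \ref{l:passage}.

Let $Q$ be the set of points at which all four Dini derivatives are nonnegative, or all four are nonpositive. As $f$ is nowhere differentiable, Proposition \ref{p:real}(i) applied to $\pm f$ gives $\lambda(Q)=0$. Hence $\lambda_y(Q)=0$ for a.e.\ $y$.

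Discard the values $f(0)$, $f(1)$ and the countably many local extreme values of $f$. For any other $y$, the function $f-y$ changes sign at each isolated point of $f^{-1}(y)$. Such a point lies in $Q$, and for a.e.\ $y$ it is also an atom of $\lambda_y$. So almost every level set has no isolated points. Level sets are closed, nonempty and contain no interval, so almost all of them are Cantor sets. In a Cantor set the points isolated from one side are dense.
\end{proof}

Theorem 5.2 of \cite{BCOT} finds in each interval a Borel set $Y$ with $\lambda(f(Y\cap X))>\lambda(Y)$ for all $X$ of full measure. In fact $Y$ can be arbitrarily small while its image is as large as possible.

\begin{corollary}\label{c:local}
Let $f\in B_\lambda$, let $J\subset I$ be an interval and let $\eps>0$. There is a Borel set $Y\subset J$ with $\lambda(Y)<\eps$ such that, for every Borel set $X\subset I$ of full measure,
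\[
\lambda(f(Y\cap X))=\lambda(f(J))\ge\lambda(J).
\]
\end{corollary}

\begin{proof}
The sets $Y_r:=\{x\in J\colon0<\lambda_{f(x)}(\{x\})<1/r\}$ decrease to the empty set, so $\lambda(Y_r)<\eps$ for some $r$. For a.e.\ $y\in f(J)$ the level set meets the interior of $J$. By Theorem \ref{t:nec}, $J$ then contains infinitely many atoms of $\lambda_y$, and one of them lies in $Y_r$. Since $\lambda_y(X)=1$ for a.e.\ $y$, this atom also lies in $X$. The inequality holds because $J\subset f^{-1}(f(J))$.
\end{proof}

\begin{remark}
For positive entropy it is enough that $f\in C_\lambda$ is not monotone and has no infinite one-sided derivative. Indeed, for an interval of values $y$ the least and the greatest point of $f^{-1}(y)$ are distinct. By Lemma \ref{l:passage} both are atoms of $\lambda_y$ for almost all such $y$.
\end{remark}

\section{A symbolic model for Besicovitch functions}

We now turn invariant measures on $\Omega$ into maps in $C_\lambda$. Replacing monotone pieces by zigzags, and using an invariant measure as the length, are familiar devices in this setting, see \cite{BT}. Our zigzag is chosen so that very little needs to be known about the measure.

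For $k\ge1$ let $W_k$ be the following walk with unit steps on $\{0,\dots,k\}$. It makes the excursions $0\to i\to0$ for $i=1,\dots,k$, then goes from $0$ to $k$, and then makes the excursions $k\to i\to k$ for $i=1,\dots,k-1$. Call $[i-1,i]$ the edge $i$. The following properties are read off from the definition.
\begin{enumerate}[(W1)]
\item Each edge $i$ is crossed $2(k-i+1)+1+2(i-1)=2k+1$ times.
\item The last crossings of the edges $1,\dots,k$ are upward and occur in this order.
\item After the last crossing of an edge $i<k$, the walk goes up to $k$ and then returns to $i$.
\item The walk is unchanged if we reverse time and replace each vertex $i$ by $k-i$.
\end{enumerate}

We order the cells of each level, and give signs to the cells of positive level, by induction. The three $1$-cells are ordered by the digit $\omega_0(1)$ and get the signs $+,-,+$.

Let $A$ be an $n$-cell, $n\ge1$, and let $k=q_1\cdots q_n$. List the children of $\sigma A$ as $B^1,\dots,B^k$, in increasing order if $A$ has sign $+$ and in decreasing order otherwise. The children of $A$ are the sets
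\[
\{\omega\in A\colon\sigma\omega\in B^i,\ \omega_0(n+1)=d\},\qquad1\le i\le k,\quad1\le d\le q_{n+1}=2k+1 .
\]
Using (W1), identify this child with the $d$-th crossing of the edge $i$ by $W_k$, and order the children of $A$ by time. A child gets the sign of $A$ if its crossing is upward, and the opposite sign otherwise. Children of different $n$-cells are ordered as their parents are.

\begin{lemma}\label{l:extreme}
All new digits of the first child and of the last child of a cell are extreme.
\end{lemma}

\begin{proof}
This is clear for the children of $\Omega$. The first and last children of an $n$-cell $A$, $n\ge1$, correspond to $(i,d)=(1,1)$ and $(i,d)=(k,q_{n+1})$. So the digit $\omega_0(n+1)$ is extreme. The other new digits are those of $B^1$ or $B^k$, which are extreme by induction.
\end{proof}

Call a $\sigma$-invariant probability measure $\nu$ \emph{admissible} if all cells have positive measure and, for infinitely many $n$, all $n$-cells have measure at most $(3/4)^n$. Given such a $\nu$, tile $I$ for each $n$ by closed intervals $I_A$ of length $\nu(A)$, following the order of the $n$-cells $A$. These tilings are nested.

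Let $f_n$ map each $I_A$ of level $n\ge1$ affinely onto $I_{\sigma A}$, with the orientation given by the sign of $A$. On $I_A$ the map $f_{n+1}$ follows the walk $W_k$ through the intervals $I_{B^1},\dots,I_{B^k}$. It therefore has the same range and the same endpoint values there as $f_n$. Hence the maps $f_n$ are continuous and converge uniformly to a map $f_\nu$. We have $f_\nu(I_A)=I_{\sigma A}$, and $f_\nu=f_n$ at the endpoints of $I_A$. In particular,
\begin{equation}\label{e:shape}
f_\nu(0)=f_\nu(t')=0,\quad f_\nu(t)=f_\nu(1)=1\quad\text{for some }0<t<t'<1 .
\end{equation}

\begin{lemma}\label{l:model}
If $\nu$ is admissible, then $f_\nu\in C_\lambda$ and $(I,\lambda,f_\nu)$ is isomorphic to $(\Omega,\nu,\sigma)$.
\end{lemma}

\begin{proof}
Let $\pi(\omega)$ be the only point of $\bigcap_nI_{[\omega]_n}$. The map $\pi$ is continuous and onto, and $f_\nu\circ\pi=\pi\circ\sigma$. The countably many endpoints of the intervals $I_A$ have at most two preimages, and all other points have one. Since $\nu$ is nonatomic, $\nu(\pi^{-1}I_A)=\nu(A)=\lambda(I_A)$ for every cell $A$. So $\pi$ carries $\nu$ to $\lambda$.
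\end{proof}

\begin{definition}
Let $e\in E$ and $\gamma>0$. A cell $B$ is \emph{$(e,\gamma)$-balanced} for $\nu$ if $\nu(eB')\ge\gamma\,\nu(B')$ for every child $B'$ of $B$.
\end{definition}

\begin{proposition}\label{p:crit}
Let $\nu$ be admissible. Suppose that for each $e\in E$ and $\eta\in\Omega$ there is $\gamma>0$ for which one of the following holds.
\begin{enumerate}[(a)]
\item The cell $[\eta]_n$ is $(e,\gamma)$-balanced for all large $n$.
\item There are pairs $l<m$, with $l$ arbitrarily large, such that $[\eta]_n$ is $(e,\gamma)$-balanced for $l\le n<m$, and the length of $I_{[\eta]_m}$ is at most its distance from each endpoint of $I_{[\eta]_l}$.
\end{enumerate}
Then $f_\nu\in B_\lambda$.
\end{proposition}

\begin{proof}
Suppose that $f=f_\nu$ has a right derivative $\Delta\in[-\infty,\infty]$ at some $x\in[0,1)$. As observed in \cite{BTm}, $\Delta=0$ is impossible in $C_\lambda$; indeed $\lambda(f(J))\ge\lambda(J)$ for all intervals $J$. Thus
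\begin{equation}\label{e:iso}
f(t)\ne f(x)\quad\text{for all $t>x$ close to $x$.}
\end{equation}
Let $A_n$ be the cell of level $n+1$ for which $I_{A_n}=[a_n,b_n]$ satisfies $a_n\le x<b_n$. These cells shrink to a point $\omega$. Put
\[
e:=\omega_0,\qquad\eta:=\sigma\omega,\qquad B_n:=\sigma A_n=[\eta]_n .
\]
The child $A_{n+1}$ of $A_n$ is a crossing of $B_{n+1}$. If it is not the last one, then $f$ takes the value $f(x)$ in $[b_{n+1},b_n]$. By \eqref{e:iso}, $A_{n+1}$ is therefore the last crossing for all large $n$, and from now on only large $n$ are considered.

It follows that $e(r)=q_r$ for large $r$, so $e\in E$. By (W2) the cells $A_n$ all have the same sign. Thus $f(b_n)$ is always the upper, or always the lower, endpoint of $I_{B_n}$. The numbers $r_n:=|f(b_n)-f(x)|$ are nonincreasing, and
\begin{equation}\label{e:r}
0<r_n\le\nu(B_n).
\end{equation}

We first show that $\Delta$ is finite. The difference $r_n-r_{n+1}$ is the total measure of the children $B'$ of $B_n$ that follow $B_{n+1}$ in the list $B^1,\dots,B^k$ associated with $A_n$. The last crossing of such a $B'$ is the cell $eB'$, and by (W2) its interval lies in $[b_{n+1},b_n]$. Hence
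\begin{equation}\label{e:slope}
b_n-b_{n+1}\ge\gamma(r_n-r_{n+1})\quad\text{if $B_n$ is $(e,\gamma)$-balanced.}
\end{equation}
In case (a), summing \eqref{e:slope} over $n\ge l$ gives $b_l-x\ge\gamma r_l$ for all large $l$. In case (b) we have
\[
r_m\le\nu(B_m)\le|f(b_l)-f(b_m)|=r_l-r_m ,
\]
so summing over $l\le n<m$ gives $b_l-x\ge\gamma(r_l-r_m)\ge\gamma r_l/2$. In both cases $|\Delta|\le2/\gamma$.

By (W3) there are points $b_{n+1}\le t_n\le t_n'\le b_n$ with $f(t_n)=f(b_n)$ and $f(t_n')=f(b_{n+1})$. (If $B_{n+1}=B^k$, take $t_n=t_n'=b_n=b_{n+1}$.) Since $0<|\Delta|<\infty$,
\[
\frac{r_{n+1}}{r_n}=(1+o(1))\,\frac{t_n'-x}{t_n-x}\ge1+o(1).
\]
Thus $\liminf r_n^{1/n}\ge1$. But \eqref{e:r} and admissibility give $r_n\le(3/4)^n$ for infinitely many $n$, a contradiction.

By (W4) the same argument excludes a left derivative at $x\in(0,1]$. One uses the cells with $a_n<x\le b_n$, their left endpoints, and first crossings in place of last ones; then $e(r)=1$ for large $r$.
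\end{proof}

\section{Every infinitely branching endomorphism is isomorphic to a Besicovitch function}

Let $(X,\mu,T)$ be infinitely branching, and fix $F$, $S_e$ and $w_e$ as in Lemma \ref{l:sections}. Call a Borel set $G\subset X$ \emph{tame} if $\inf_Gw_e>0$ for every $e\in E$. Finite unions of tame sets are tame. For suitably small $\eps_e>0$, the tame set $\bigcap_e\{w_e\ge\eps_e\}$ has measure as close to $1$ as we wish. So we can fix tame sets
\[
K_1\subset K_2\subset\cdots\qquad\text{with }\mu(K_j)\to1 .
\]

We will code $X$ so that the points of $S_e$ get the label $e$. If $X$ were tame, this alone would make all cells balanced. In general we begin by labeling points of $F$ at random, which gives each $e$ a definite weight in each fiber. We then remove the randomness over one tame set at a time. Before doing so we mark that set, so that its codes lie well inside balanced cells. Storing information in markers is a standard technique from the proofs of generator theorems.

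\begin{proposition}\label{p:realize}
Suppose that there is a tame set $G_1$ such that almost every orbit meets $F\cap T^{-1}G_1$. Then $T$ is isomorphic to $f_\nu$ for an admissible measure $\nu$ with $f_\nu\in B_\lambda$.
\end{proposition}

\begin{proof}
If the orbit of $y$ first meets $F$ at time $p\ge0$, put
\[
\rho(y):=T^py,\qquad u(y):=(e_0,\dots,e_{p-1}),\quad\text{where }T^iy\in S_{e_i}.
\]
Since $T$ is injective on each $S_e$, the pair $(u(y),\rho(y))$ determines $y$.

Fix a sequence $u^1,u^2,\dots$ in which every finite word over $E$, including the empty one, occurs infinitely often. Fix Borel sets $O_1,O_2,\dots$ such that any two points of $X$ are separated by infinitely many of them. Fix also a probability measure $\beta$ on $E$ which charges every point of $E$ and under which the first digit is uniformly distributed.

Define Borel sets inductively, for $j\ge1$, by
\begin{align*}
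F_j&:=F\cap T^{-1}G_j,\\
D_j&:=\{y\in K_j\setminus G_j\colon u(y)=u^j,\ \rho(y)\in F_j\},\\
G_{j+1}&:=G_j\cup D_j .
\end{align*}
Every $G_j$ is tame. As $\rho$ is injective on $D_j$, the set $\rho(D_j)\subset F_j$ is Borel.

\smallskip
\noindent\emph{Step 1: the sets $G_j$ exhaust almost all of $X$.}
Almost every $y$ has an orbit that stays in $\bigcup_jK_j$ and meets $F_1$. We show that such a $y$ lies in $\bigcup_jG_j$, by induction on the number of its visits to $F$ before the first visit to $F_1$. If this number is zero, then $\rho(y)\in F_1$. Otherwise the inductive hypothesis applies to $T\rho(y)$, so $\rho(y)\in F_j$ for large $j$. In both cases $y\in G_{j+1}$ for every sufficiently large $j$ with $u^j=u(y)$.

Consequently $F_\infty:=\bigcup_jF_j$ is almost all of $F$.

\smallskip
\noindent\emph{Step 2: the labelings.}
We construct integers $1=n_1<n_2<\cdots$ and random labelings $\kappa_j$ such that
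\begin{equation}\label{e:kappa}
\kappa_j(x)=
\begin{cases}
\delta_e&\text{if }x\in S_e,\\
\beta&\text{if }x\in F\setminus F_j,\\
\text{a point mass}&\text{if }x\in F_j .
\end{cases}
\end{equation}
On $F_1$ let $\kappa_1$ be any fixed point mass.

Suppose that $n_j$ and $\kappa_j$ are given, and write $u^j=(e_0,\dots,e_{p-1})$. Only finitely many labels occur in $u^1,\dots,u^j$. Choose $N=N_j\ge n_j$ so that these labels are distinguished by their first $N$ digits and all their later digits are extreme. Let $\kappa_j'=\kappa_j$ outside $F_j$. For $x\in F_j$ let $\kappa'_j(x)$ be the distribution of the following random label:
\begin{itemize}
\item the first $N$ digits are those given by $\kappa_j(x)$;
\item digit $N+1$ is $2$ if $x\in\rho(D_j)$, and $3$ otherwise;
\item digit $N+2$ is $2$ if $x\in O_j$, and $3$ otherwise;
\item the later digits are independent and uniformly distributed.
\end{itemize}
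Write $P_j^y:=P^y_{\kappa_j'}$ and $\nu_j:=\nu_{\kappa'_j}$.

For a.e.\ $y$ and all $e\in E$ we have $\bar\kappa_j'(y)(\{e\})\ge w_e(y)>0$. Since $E$ is dense, \eqref{e:step} shows by induction on the level that $\nu_j$ is positive on all cells.

If $n\ge N+3$, then $\kappa_j'(x)(\langle c\rangle_n)\le1/3$ for all $x\in F$ and $c\in\LL$. By \eqref{e:w} this gives $\bar\kappa_j'(y)(\langle c\rangle_n)\le2/3$. So \eqref{e:step} shows that every $n$-cell has $\nu_j$-measure at most $(2/3)^{n-N-2}$.

Put $l_j:=p+N+1$. By the last two paragraphs we can choose $m_j>l_j+1$ such that
\begin{equation}\label{e:small}
\nu_j(A)\le\min\{(3/4)^{m_j},\,\nu_j(A')\}
\end{equation}
for every $m_j$-cell $A$ and every $(l_j+1)$-cell $A'$. Put $n_{j+1}:=m_j+1$. Obtain $\kappa_{j+1}$ by applying Lemma \ref{l:pure} to $\kappa_j'$, with $Y=F_{j+1}$ and $n=n_{j+1}$. Then \eqref{e:kappa} holds for $j+1$.

Lemma \ref{l:pure}(i) has two consequences. For $x\in F_j$, the first $N_j+2$ digits given by $\kappa_j'(x)$ are never changed afterwards. In particular, neither are the first $n_j$ digits given by $\kappa_j(x)$.

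\smallskip
\noindent\emph{Step 3: the limit.}
For $x\in F_\infty$ the measures $\kappa_j(x)$ therefore converge to the point mass at a label $\varphi(x)$. Put $\varphi:=e$ on $S_e$, and let $\varphi$ be constant on the null set $F\setminus F_\infty$. Define
\[
\Phi(x):=(\varphi(T^ix))_{i\ge0},\qquad\nu:=\mu\circ\Phi^{-1}.
\]
Then $\Phi\circ T=\sigma\circ\Phi$, so $\nu$ is $\sigma$-invariant.

The digits in the positions $N_j+2$ show that $\varphi$ is injective on $F_\infty$ and that $\varphi(F_\infty)\cap E=\emptyset$. Hence, on the full measure set where $\rho(y)\in F_\infty$, the sequence $\Phi(y)$ determines $u(y)$ and $\rho(y)$, and so determines $y$. Thus $\Phi$ is an isomorphism of $(X,\mu,T)$ with $(\Omega,\nu,\sigma)$.

By dominated convergence, $\nu_{\kappa_j}(A)\to\nu(A)$ for each cell $A$. The measure $\nu_j$ agrees with $\nu_{\kappa_j}$ on $n_j$-cells and with $\nu_{\kappa_{j+1}}$ on $n_{j+1}$-cells. Therefore
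\begin{equation}\label{e:agree}
\nu=\nu_j\quad\text{on all cells of level at most }m_j+1 .
\end{equation}
Together with \eqref{e:small}, this shows that $\nu$ is admissible. By Lemma \ref{l:model} it remains to verify the hypothesis of Proposition \ref{p:crit}.

\smallskip
\noindent\emph{Step 4: the markers.}
With $p$, $e_i$ and $N$ as at stage $j$, put
\begin{align*}
U_j&:=\{\omega\colon\omega_i\in\langle e_i\rangle_{N+1}\text{ for }i<p,\ \ \omega_p(N+1)=2\},\\
V_j&:=\{\omega\in U_j\colon\omega_p(N+2)\in\{2,3\}\}.
\end{align*}
The set $U_j$ is a union of $l_j$-cells, and $V_j$ is a union of $(l_j+1)$-cells. Each of the latter has a new digit, $\omega_p(N+2)$, that is not extreme. By Lemma \ref{l:extreme}, none of them is the first or the last child of its parent. We claim that
\begin{align}
P_j^y(V_i)&=1\qquad\text{if $y\in D_i$ and $i\le j$},\label{e:in}\\
P_j^y(U_j)&=0\qquad\text{if }y\in G_j\setminus G_1.\label{e:out}
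\end{align}
For $y\in D_i$ the labels before the first visit to $F$ spell $u^i$. The next label, that of $\rho(y)$, received the two digits required by $V_i$ at stage $i$, and has kept them. This proves \eqref{e:in}.

Let $y\in G_j\setminus G_1$. Then $y\in D_i$ for some $i<j$, so $u(y)=u^i$ and $\rho(y)\in F_j$. Consider the first index $t$ for which $\omega_t(N+1)$ is not extreme. By the choice of $N$, it equals the length of $u^i$ for $P_j^y$-a.e.\ $\omega$, and it equals $p$ for $\omega\in U_j$.

If $P^y_j(U_j)>0$, the words $u^i$ and $u^j$ thus have the same length. Their letters agree in the first $N$ digits, so $u(y)=u^j$. The condition $\omega_p(N+1)=2$ then gives $\rho(y)\in\rho(D_j)$. Hence $y\in D_j$, contrary to $y\in G_j$. This proves \eqref{e:out}.

\smallskip
\noindent\emph{Step 5: balanced cells.}
Fix $e\in E$. For $s\ge1$ put
\[
\gamma_s:=\min\Big\{\tfrac12\beta(\{e\}),\ \inf_{G_s}w_e\Big\}>0 .
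\]
Let $j\ge s$. For $y\in G_s$ we have $\bar\kappa_j'(y)(\{e\})\ge w_e(y)\ge\gamma_s$. For a.e.\ $y\notin G_j$ we have $\bar\kappa_j'(y)(\{e\})\ge\mu_y(F)\beta(\{e\})\ge\gamma_s$. We deduce the following.
\begin{itemize}
\item[$(*)$] Let $B$ be a cell of level $n<m_j$ such that $P_j^y(B)=0$ for all $y\in G_j\setminus G_s$. Then $B$ is $(e,\gamma_s)$-balanced for $\nu$.
\end{itemize}
Indeed, \eqref{e:step} gives $\nu_j(eB')\ge\gamma_s\nu_j(B')$ for each child $B'$ of $B$. The cells involved have level at most $n+2\le m_j+1$, so \eqref{e:agree} applies.

Now fix $\eta\in\Omega$. Suppose first that $\eta\in V_j$ for infinitely many $j$, and take such a $j$. For $l_j\le n<m_j$ we have $[\eta]_n\subset U_j$, so $[\eta]_n$ is $(e,\gamma_1)$-balanced by \eqref{e:out} and $(*)$. The cell $[\eta]_{m_j}$ lies between the first and the last child of $[\eta]_{l_j}$. By \eqref{e:small} and \eqref{e:agree}, its measure is at most that of either of them. Since $l_j\to\infty$, condition (b) of Proposition \ref{p:crit} holds with $\gamma=\gamma_1$.

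Otherwise there is $s$ such that $\eta\notin V_i$ for all $i\ge s$. Given $n\ge m_s$, choose $j>s$ with $m_{j-1}\le n<m_j$. For $s\le i<j$ the set $V_i$ is a union of cells of level $l_i+1\le n$, so it is disjoint from $[\eta]_n$. Since $G_j\setminus G_s=\bigcup_{s\le i<j}D_i$, \eqref{e:in} and $(*)$ show that $[\eta]_n$ is $(e,\gamma_s)$-balanced. So condition (a) holds with $\gamma=\gamma_s$.
\end{proof}

\begin{theorem}\label{t:main}
An endomorphism $(X,\mu,T)$ is isomorphic to $(I,\lambda,f)$ for some Besicovitch function $f\in C_\lambda$ if and only if it is infinitely branching.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{t:nec}. Let $T$ be infinitely branching, and let $X_j$ be the set of points whose orbit visits $F\cap T^{-1}K_j$ infinitely often. These sets increase and satisfy $T^{-1}X_j=X_j$. By Lemma \ref{l:sections} almost every orbit meets $F\cap T^{-1}K_j$ for some $j$. So $\mu(X_j)\to1$ by Poincar\'e recurrence. If $\mu(X_j)=1$ for some $j$, as happens when $T$ is ergodic, then Proposition \ref{p:realize} finishes the proof.

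Otherwise choose $j_1<j_2<\cdots$ such that the numbers $z_0:=0$ and $z_i:=\mu(X_{j_i})$ satisfy
\[
0<1-z_i\le\tfrac12(1-z_{i-1}).
\]
Let $Y_1:=X_{j_1}$ and $Y_i:=X_{j_i}\setminus X_{j_{i-1}}$ for $i>1$. Since $T^{-1}Y_i=Y_i$, the restriction of $T$ to $Y_i$, with the normalized measure, has the same fiber measures as $T$. It satisfies the hypothesis of Proposition \ref{p:realize}, with the traces of $F$ and $S_e$ on $Y_i$ and with $G_1=K_{j_i}\cap Y_i$.

Conjugate the resulting Besicovitch function by the increasing affine map of $I$ onto $[z_{i-1},z_i]$. By \eqref{e:shape} these maps, together with $f(1):=1$, form a map $f\in C_\lambda$. It is isomorphic to $T$ and has no one-sided derivative at any point of $[0,1)$.

It remains to consider the quotient $R(t):=(1-f(t))/(1-t)$ as $t\uparrow1$. We have $R(z_i)=1$. By \eqref{e:shape} there are $t_i<t_i'$ in $[z_{i-1},z_i]$ with $f(t_i)=z_i$ and $f(t_i')=z_{i-1}$. Then $R(t_i')\ge2R(t_i)$, so $R$ has no limit. Hence $f\in B_\lambda$.
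\end{proof}

\begin{corollary}\label{c:ent}
A one-sided Bernoulli shift is isomorphic to a map in $B_\lambda$ if and only if its marginal distribution has infinitely many atoms. Moreover,
\[
\{h_\lambda(f)\colon f\in B_\lambda\}=(0,\infty],
\]
and each value is attained by a map isomorphic to a one-sided Bernoulli shift.
\end{corollary}

\begin{proof}
The fiber measures of a one-sided Bernoulli shift are copies of its marginal. Geometric distributions have all entropies in $(0,\infty)$, and the distribution proportional to $1/(n\log^2n)$, $n\ge2$, has infinite entropy. The value $0$ is excluded because an infinitely branching map is not invertible a.e.
\end{proof}

\begin{corollary}\label{c:nat}
An ergodic automorphism is isomorphic to the natural extension of a map in $B_\lambda$ if and only if it has positive entropy.
\end{corollary}

\begin{proof}
Passing to the natural extension preserves entropy, so the condition is necessary. Conversely, by Theorem \ref{t:ao}(i) an ergodic automorphism of positive entropy is isomorphic to $R_1\times R_2$, where $R_1$ is a Bernoulli shift of positive entropy and $R_2$ is an automorphism. By Theorem \ref{t:ao}(ii) we may assume that the marginal of $R_1$ is one of the distributions in the preceding proof. Let $R_1^+$ be the one-sided shift with that marginal. Then $R_1^+\times R_2$ is infinitely branching, and its natural extension is $R_1\times R_2$. Apply Theorem \ref{t:main}.
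\end{proof}

\section{Open problems}

The set $B_\lambda$ is dense in $C_\lambda$ by \cite[Proposition 4.1]{BCOT}. Our construction does not control the position of the realizing map in $C_\lambda$.

\begin{question}
Let $T$ be infinitely branching. Are the Besicovitch functions isomorphic to $T$ dense in $C_\lambda$?
\end{question}

The function constructed in \cite{BTm} also has the Morse property: at each point and on each side, at least one Dini derivative is infinite.

\begin{question}
Does Theorem \ref{t:main} remain true for Besicovitch functions with the Morse property?
\end{question}

Each interval $I_A$ of level $n$ is covered under $f_\nu$ by $q_1\cdots q_n$ intervals of the same level, so every $f_\nu$ has infinite topological entropy. Our results therefore leave open the question from \cite{BCOT} of whether all maps in $B_\lambda$ have infinite topological entropy. Corollary \ref{c:ent} shows that a positive answer cannot be obtained from a lower bound on $h_\lambda$.

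\begin{question}
Which infinitely branching endomorphisms, if any, are isomorphic to a map in $B_\lambda$ of finite topological entropy?
\end{question}

\begin{thebibliography}{99}

\bibitem{Au} T. Austin, \emph{Measure concentration and the weak Pinsker property}, Publ. Math. Inst. Hautes \'Etudes Sci. 128 (2018), 1--119.

\bibitem{Bo91} J. Bobok, \emph{On non-differentiable measure-preserving functions}, Real Anal. Exchange 16 (1990/91), 119--129.

\bibitem{Bo04} J. Bobok, \emph{On a space of Besicovitch functions}, Real Anal. Exchange 30 (2004/05), 173--182.

\bibitem{BCOTg} J. Bobok, J. \v Cin\v c, P. Oprocha, S. Troubetzkoy, \emph{Generic continuous Lebesgue measure-preserving interval maps are nowhere monotone but invertible a.e.}, Studia Math. 289 (2026), 163--178.

\bibitem{BCOT} J. Bobok, J. \v Cin\v c, P. Oprocha, S. Troubetzkoy, \emph{On Lebesgue measure preserving Besicovitch functions}, arXiv:2602.19800.

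\bibitem{BT} J. Bobok, S. Troubetzkoy, \emph{Typical properties of interval maps preserving the Lebesgue measure}, Nonlinearity 33 (2020); arXiv:1906.07558.

\bibitem{BTm} J. Bobok, S. Troubetzkoy, \emph{A Besicovitch--Morse function preserving the Lebesgue measure}, arXiv:1906.09804.

\bibitem{DWW} A. Dvoretzky, A. Wald, J. Wolfowitz, \emph{Relations among certain ranges of vector measures}, Pacific J. Math. 1 (1951), 59--74.

\bibitem{Ga} K. M. Garg, \emph{On level sets of a continuous nowhere monotone function}, Fund. Math. 52 (1963), 59--68.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Mi} S. Minakshisundaram, \emph{On the roots of a continuous non-differentiable function}, J. Indian Math. Soc. 4 (1940), 31--33.

\bibitem{Na} I. P. Natanson, \emph{Theory of Functions of a Real Variable}, Vol.~I, Ungar, 1955.

\bibitem{Or1} D. Ornstein, \emph{Bernoulli shifts with the same entropy are isomorphic}, Adv. Math. 4 (1970), 337--352.

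\bibitem{Or2} D. Ornstein, \emph{Two Bernoulli shifts with infinite entropy are isomorphic}, Adv. Math. 5 (1970), 339--348.

\bibitem{Sa} S. Saks, \emph{Theory of the Integral}, 2nd ed., Monografie Matematyczne 7, 1937.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
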